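\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\ent}{Ent}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\LSI}{\mathrm{LSI}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp formulas for infinite swapping]{Sharp Eyring--Kramers formulas for the infinite swapping algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
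We determine the low-temperature asymptotics, including the prefactors, of the Poincar\'e and log-Sobolev constants of the infinite swapping algorithm (isa). The dimension and the number of temperatures are arbitrary, and the energy is a confining Morse function with no condition on its barriers or saddles. If the global minimum is unique, the formulas hold uniformly over all ratios between the temperatures. Each constant is then asymptotic to the larger of an explicit Eyring--Kramers time and the corresponding constant of a harmonic model, whose order we identify. The harmonic term is absent for the observables used in sampling. For several global minima we obtain sharp formulas when the lowest temperature is not exponentially small. This strengthens upper bounds of Menz, Schlichting, Tang and Wu for two temperatures.
\end{abstract}
\maketitle

\section{Introduction}

The Gibbs measure $\nu^\tau\propto e^{-H/\tau}$ of a non-convex energy $H:\R^n\to\R$ is hard to sample when $\tau$ is small, because the over-damped Langevin dynamics needs a time exponential in $1/\tau$ to leave a well. Parallel tempering runs copies of the dynamics at temperatures $\tau_1\le\dots\le\tau_K$ and lets them trade places. Dupuis, Liu, Plattner and Doll \cite{DLPD} showed that its large deviation rate improves with the frequency of these exchanges. They also constructed the limiting process, the infinite swapping algorithm (isa).

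Menz, Schlichting, Tang and Wu \cite{MSTW} estimated the Poincar\'e and log-Sobolev constants of the isa for $K=2$, with $\tau_2/\tau_1$ bounded away from one. They assume a unique global minimum, unique communicating saddles, and a single local minimum $m_p$ with the largest barrier. Their Theorems 2.8 and 2.9 state that
\begin{equation}\label{old}
\begin{aligned}
C_\PI&\le\frac1{\rho^{\tau_2}}+O(1)\,\Phi_n\Bigl(\frac{\tau_2}{\tau_1}\Bigr),\\
C_\LSI&\le 2N^2\Bigl(\frac{H(m_p)}{\tau_1}+\frac{H(m_p)}{\tau_2}\Bigr)\frac1{\rho^{\tau_2}}+O\Bigl(\frac1{\tau_1}\Bigr)\Phi_n\Bigl(\frac{\tau_2}{\tau_1}\Bigr).
\end{aligned}
\end{equation}
Here $N$ is the number of local minima, $\rho^\tau$ is the Eyring--Kramers rate of a single diffusion, and
\[
\Phi_1(r)=1,\qquad \Phi_2(r)=1+\log r,\qquad \Phi_n(r)=1+r^{(n-2)/2}\quad(n\ge3).
\]
They prove that the first bound is sharp for a double well in dimension one, and that the second is sharp there up to a constant factor. They also show that $\Phi_n$ is needed, with a small loss in the exponent when $n\ge3$.

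In this article we replace \eqref{old} by asymptotic equalities, see Theorems \ref{thm:PI} and \ref{thm:LSI}. In the setting of \cite{MSTW} they show that $1/\rho^{\tau_2}$ is sharp in every dimension, that the factor $2N^2$ should be $1$, and that the last term of each bound is of exact order $\Phi_n$, without the factor $1/\tau_1$. Moreover, the two contributions combine as a maximum. Our theorems allow any number of temperatures, which may be arbitrarily close or far apart, and any number of competing barriers and saddles. Finally, the term $\Phi_n$ only measures how long the particles remember their labels. It disappears for symmetric functions, which are the only ones used for sampling.

To our knowledge, \eqref{old} was the most precise result on these constants. Dupuis and Wu \cite{DW} study the variance of the $K$-temperature isa estimator on the exponential scale. For parallel tempering with a finite swap rate, Dong and Tong \cite{DT}, Son \cite{Son} and Rudzis \cite{Rud} prove lower bounds on the spectral gap. These bounds are one-sided, and are aimed at ladders whose top temperature is not small. D\'iaz-P\'erez and Mulet \cite{DM} split the decay rate at finite swap rate into a part that sees the labels and a part that does not. For a single diffusion, the Eyring--Kramers formula for the spectral gap is proved in \cite{BGK}, and Michel \cite{Mic} treats arbitrary Morse functions through weighted graphs like those used below. The log-Sobolev constant is estimated in \cite{MS}.

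As in \cite{MS,MSTW}, we reduce the problem to differences between averages over products of wells. The new step is an inequality for the resulting finite network that loses no constant (Proposition \ref{p:exc}). We also keep track of the energy level at which each estimate uses the Dirichlet form, which turns a sum into a maximum.

The results have three limitations. The errors are $o(1)$ without a rate. The harmonic constants are evaluated only up to bounded factors. For several global minima, we do not treat all exponentially small values of $\tau_1$.

\medskip
\noindent{\bf Organization of the paper:} Section \ref{s:2} contains the setting, the main results and an application to sampling. All remaining proofs are in Section \ref{s:3}.

\section{Setting, main results and applications}\label{s:2}

\subsection{The isa with $K$ temperatures}
Fix $K\ge1$. Let $0<\tau_1\le\dots\le\tau_K$, and write $\beta=1/\tau$, $\beta_k=1/\tau_k$ and $\nu^\tau=e^{-\beta H}/Z^\tau$. A permutation $\sigma\in S_K$ gives particle $a$ the temperature $\tau_{\sigma(a)}$. Put
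\[
\pi^\sigma(x)=\prod_{a=1}^K\nu^{\tau_{\sigma(a)}}(x_a),\qquad \mu=\frac1{K!}\sum_\sigma\pi^\sigma .
\]
The isa is the diffusion
\[
dX_a=-\nabla H(X_a)\,dt+\Bigl(\frac{2\sum_\sigma\tau_{\sigma(a)}\pi^\sigma(X)}{\sum_\sigma\pi^\sigma(X)}\Bigr)^{1/2}dB_a,\qquad a=1,\dots,K.
\]
It is reversible for $\mu$, with Dirichlet form
\begin{equation}\label{form}
\cE(f)=\frac1{K!}\sum_\sigma\sum_a\int\tau_{\sigma(a)}|\nabla_af|^2\,d\pi^\sigma .
\end{equation}
To treat both inequalities together, let $\Theta^\PI(f)=\var(f)$ and $\Theta^\LSI(f)=\ent(f^2)$. For $\star\in\{\PI,\LSI\}$, let $C_\star$ be the best constant in
\[
\Theta^\star_\mu(f)\le C_\star\,\cE(f),\qquad f\in H^1(\mu).
\]
In the notation of \cite{MSTW}, $C_\PI=1/\rho$ and $C_\LSI=2/\alpha$. Recall that $2C_\PI\le C_\LSI$. Let $C_\star^\sym$ be the best constant for functions invariant under permutations of the particles. Finally, set
\[
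r=\max_{k<K}\frac{\tau_{k+1}}{\tau_k}\quad(r=1\text{ if }K=1),\qquad \Lambda(t)=\sum_{k=1}^Ke^{-t\beta_k}.
\]

\subsection{Growth assumptions and the energy landscape}
Throughout, $H\in C^3(\R^n)$ is a Morse function with $\min H=0$ and at least two local minima. We use the growth conditions of \cite{MS,MSTW}.

\begin{assump}[PI]\label{a:PI}
As $|x|\to\infty$, $\liminf|\nabla H|>0$ and $\liminf(|\nabla H|^2-\Delta H)>-\infty$.
\end{assump}
\begin{assump}[LSI]\label{a:LSI}
As $|x|\to\infty$, $\liminf(|\nabla H|^2-\Delta H)/|x|^2>0$. Moreover, $\nabla^2H$ is bounded below.
\end{assump}

The second assumption implies the first. Under the first, $H$ has finitely many critical points and grows at least linearly \cite[Lemma 3.14]{MS}.

Let $m_1,\dots,m_N$ be the local minima and $h_j=H(m_j)$ their \emph{heights}, with $h_1=0$. Let $\cG=\{j:h_j=0\}$. If $\widehat H(m_j,m_1)$ denotes the infimum over paths from $m_j$ to $m_1$ of the maximum of $H$, the critical depth is
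\[
E=\max_{j\ne1}\bigl(\widehat H(m_j,m_1)-h_j\bigr)>0 .
\]
For a critical point $z$ put
\[
\omega(z)=\frac{|\det\nabla^2H(z)|^{-1/2}}{\sum_{i\in\cG}(\det\nabla^2H(m_i))^{-1/2}},\qquad \omega_j=\omega(m_j).
\]
Thus $\omega=(\omega_j)_{j\in\cG}$ is a probability vector.

A \emph{saddle} is a critical point $s$ of index one, and $\lambda^-(s)$ is its negative eigenvalue. Near a saddle with $H(s)=c$, the set $\{H<c\}$ has two sides. For a locally constant function $u$ on $\{H<c\}$, let $[u]_s$ be the difference of its values on the two sides, and define
\[
D_c(u)=\sum_{s:\,H(s)=c}\frac{|\lambda^-(s)|}{2\pi}\,\omega(s)\,[u]_s^2 .
\]
For each positive height $h$, and for the height $0$, set
\begin{equation}\label{theta}
\theta_h=\sup_u\frac{\sum_{j:\,h_j=h}\omega_j\,(u(m_j)-u(m_1))^2}{D_{h+E}(u)},\qquad
\theta_0^\star=\sup_u\frac{\Theta^\star_\omega\bigl((u(m_j))_{j\in\cG}\bigr)}{D_E(u)},
\end{equation}
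with $0/0=0$. These are variational problems on finite graphs. They have finite values, as we check in Section \ref{s:saddle}. The value at height $h$ is positive exactly when some minimum of that height has depth $E$. If $m_1$ is the only global minimum, then $\theta_0^\star=0$.

\subsection{The Eyring--Kramers formulas}
Define
\begin{align}
T_\PI&=\max\Bigl\{\frac{K\theta_0^\PI}{\Lambda(E)},\ \max_{h>0}\frac{\theta_h\,\Lambda(h)}{\Lambda(h+E)}\Bigr\},\label{TP}\\
T_\LSI&=\max\Bigl\{\frac{K\theta_0^\LSI}{\Lambda(E)},\ \max_{h>0}\frac{h\,\theta_h\sum_k\beta_k}{\Lambda(E)}\Bigr\}.\label{TL}
\end{align}
If the global minimum is unique, let $C_\star^Q$ be the constants of the isa with the same temperatures and the harmonic energy $Q(x)=\frac12x\cdot\nabla^2H(m_1)x$. We write $A\sim B$ if $A/B\to1$, and $A\asymp B$ if $A/B$ is bounded above and away from zero.

\begin{theorem}[Poincar\'e constant]\label{thm:PI}
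Let Assumption \ref{a:PI} hold and let $\tau_K\to0$.
\begin{enumerate}
\item[(i)] If the global minimum is unique, then uniformly in $0<\tau_1\le\dots\le\tau_K$,
\[
C_\PI\sim\max\{T_\PI,\,C_\PI^Q\},\qquad C_\PI^\sym\sim T_\PI .
\]
\item[(ii)] If there are several global minima and $\Phi_n(r)=o(e^{E/\tau_K})$, then $C_\PI\sim C_\PI^\sym\sim T_\PI$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Log-Sobolev constant]\label{thm:LSI}
Let Assumption \ref{a:LSI} hold and let $\tau_K\to0$.
\begin{enumerate}
\item[(i)] If the global minimum is unique, then uniformly in $0<\tau_1\le\dots\le\tau_K$,
\[
C_\LSI\sim\max\{T_\LSI,\,C_\LSI^Q\},\qquad C_\LSI^\sym\sim T_\LSI .
\]
\item[(ii)] If there are several global minima and $\log(1/\tau_1)=o(1/\tau_K)$, then $C_\LSI\sim C_\LSI^\sym\sim T_\LSI$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under the nondegeneracy condition \cite[Assumption 2.5]{MSTW}, only $\theta_{h_p}$ is nonzero. With $s$ the saddle between $m_p$ and $m_1$, put
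\[
\rho_k=\frac{e^{-E/\tau_k}}{\theta_{h_p}}=\frac{|\lambda^-(s)|}{2\pi}\sqrt{\frac{\det\nabla^2H(m_p)}{|\det\nabla^2H(s)|}}\;e^{-E/\tau_k}.
\]
Then
\[
\frac1{T_\PI}=\frac{\sum_ke^{-h_p/\tau_k}\rho_k}{\sum_ke^{-h_p/\tau_k}},\qquad
T_\LSI=\frac{\sum_kh_p/\tau_k}{\sum_k\rho_k}.
\]
For $K=2$ and $1/\tau_1-1/\tau_2\to\infty$, this gives $T_\PI\sim1/\rho_2$ and $T_\LSI\sim(h_p/\tau_1+h_p/\tau_2)/\rho_2$, to be compared with \eqref{old}. A symmetric double well behaves differently. For well separated temperatures, part (ii) shows that the isa is $K$ times slower than a single diffusion at temperature $\tau_K$.
\end{remark}

\subsection{Dependence on the ratio between temperatures}

\begin{proposition}\label{p:Q}
The constants $C_\star^Q$ depend on the temperatures only through their ratios, and
\[
C_\PI^Q\asymp C_\LSI^Q\asymp\Phi_n(r).
\]
The implied constants depend only on $K$ and $\nabla^2H(m_1)$.
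\end{proposition}

For a unique global minimum, it follows that for all ratios between the temperatures,
\[
C_\PI\asymp e^{E/\tau_K}+\Phi_n(r),\qquad C_\LSI\asymp\tau_1^{-1}e^{E/\tau_K}+\Phi_n(r).
\]
In particular, $C_\LSI\sim T_\LSI$ holds without any restriction when $n\le4$.

\subsection{Application to sampling}
The isa estimates $\int\varphi\,d\nu^{\tau_1}$ by the time average of
\[
\widehat\varphi(x)=\frac{\sum_\sigma\varphi(x_{\sigma^{-1}(1)})\,\pi^\sigma(x)}{\sum_\sigma\pi^\sigma(x)} .
\]

\begin{corollary}
Let Assumption \ref{a:PI} hold, let the global minimum be unique, and let $X(0)$ have law $\mu$. There are $\tau_0,C>0$ such that for $\tau_K\le\tau_0$, all choices of the lower temperatures, and all $t>0$,
\[
\E\Bigl(\frac1t\int_0^t\widehat\varphi(X(s))\,ds-\int\varphi\,d\nu^{\tau_1}\Bigr)^2\le\frac{Ce^{E/\tau_K}}t\,\var_{\nu^{\tau_1}}(\varphi).
\]
\end{corollary}
\begin{proof}
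The function $\widehat\varphi$ is symmetric, and the semigroup preserves symmetric functions. By the spectral theorem, the left side is at most $2C_\PI^\sym\var_\mu(\widehat\varphi)/t$. Jensen's inequality gives $\var_\mu(\widehat\varphi)\le\var_{\nu^{\tau_1}}(\varphi)$. Now apply Theorem \ref{thm:PI}.
\end{proof}

Thus a single fixed auxiliary temperature gives a bound in which the target temperature enters only through the variance of $\varphi$.

\section{Proofs}\label{s:3}

\subsection{Proof of Theorems \ref{thm:PI} and \ref{thm:LSI}}
It suffices to argue along a sequence of temperature vectors with $\tau_K\to0$. After passing to a subsequence, each difference $\beta_k-\beta_K$ is either bounded or tends to infinity. In the first case we call $k$ \emph{hot}, and we let $J$ be the set of hot indices. For fixed $t>0$,
\[
\Lambda(t)\sim\sum_{k\in J}e^{-t\beta_k}\asymp e^{-t\beta_K}.
\]
Under the hypotheses of the respective theorem,
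\begin{equation}\label{size}
T_\PI\asymp e^{E\beta_K},\qquad T_\PI=O(T_\LSI),\qquad T_\LSI\ge\beta_1e^{(E-o(1))\beta_K}.
\end{equation}
The constants $C,\delta>0$ and all terms $o(1)$ are uniform in the test functions. A statement involving $\eps$ holds for each fixed $\eps\in(0,1)$, far enough along the sequence. By density, upper bounds need only be proved for smooth, compactly supported functions. We will use the elementary bound
\begin{equation}\label{ratio}
\tau'/\tau\le1+(1/\tau-1/\tau')\qquad\text{for }\tau\le\tau'\le1 .
\end{equation}

Fix $\eta>0$ such that distinct numbers among the $h_j$ and $h_j+E$ differ by more than $2\eta$. Let $B_j$ be the component of $\{H<h_j+\eta\}$ containing $m_j$. We take $\eta$ so small that the sets $\overline{B_j}$ are disjoint and each is a ball in a $C^1$ Morse chart where $H=h_j+|y|^2/2$. Let $\nu_j^\tau$ be $\nu^\tau$ conditioned on $B_j$, and write $Z_j^\tau=\nu^\tau(B_j)$ and $\bar g_j=\nu_j^\tau(g)$. Laplace's method gives
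\begin{equation}\label{laplace}
Z^\tau\sim(2\pi\tau)^{n/2}\sum_{i\in\cG}(\det\nabla^2H(m_i))^{-1/2},\qquad Z_j^\tau\sim\omega_je^{-h_j\beta},
\end{equation}
and $\nu^\tau(H\ge t)\le C\beta^{n/2}e^{-t\beta}$ for fixed $t$.

Put $\cE_\tau(g)[U]=\tau\int_U|\nabla g|^2d\nu^\tau$, and omit $U$ when $U=\R^n$. Similarly, $\cE(f)[U]$ denotes \eqref{form} with the integral of $|\nabla_af|^2$ restricted to $\{x_a\in U\}$. Let $U_+=\{H>E+\eta\}$ and let $U_-$ be its complement, so that
\[
\cE(f)=\cE(f)[U_+]+\cE(f)[U_-].
\]

The first three lemmas concern one particle. They are proved in Sections \ref{s:local} and \ref{s:saddle}.

\begin{lemma}[Local estimates]\label{l:local}
As $\tau\to0$:
\begin{enumerate}
\item[(a)] $\var_{\nu_j^\tau}(g)\le C\tau\,\nu_j^\tau(|\nabla g|^2)$.
\item[(b)] $\nu^\tau(g^2)\le(1+o(1))\sum_jZ_j^\tau\bar g_j^2+C\cE_\tau(g)$.
\item[(c)] Under Assumption \ref{a:LSI}, $\ent_{\nu^\tau}(g^2)\le\beta\sum_jh_jZ_j^\tau\bar g_j^2+C\nu^\tau(g^2)+C\beta\cE_\tau(g)$.
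\end{enumerate}
\end{lemma}

\begin{lemma}[Mean-difference estimates]\label{l:mean}
There is $\delta_0>0$ with the following property. For $h>0$ put $\kappa_h=1/\theta_h$ if $\theta_h>0$, and $\kappa_h=e^{\delta_0\beta_K}$ otherwise. Then for $\tau=\tau_k$ with $k\in J$,
\begin{align}
e^{-E\beta}\sum_{j\notin\cG}\kappa_{h_j}Z_j^\tau(\bar g_j-\bar g_1)^2&\le\cE_\tau(g)[U_+]+o(1)\cE_\tau(g),\label{hardy+}\\
e^{-E\beta}\,\Theta_\omega^\star\bigl((\bar g_j)_{j\in\cG}\bigr)&\le\theta_0^\star\,\cE_\tau(g)[U_-]+o(1)\cE_\tau(g).\label{hardy0}
\end{align}
\end{lemma}

\begin{lemma}[Test functions]\label{l:test}
Let $h\ge0$ be a height, let $c=h+E$, and let $u$ be locally constant on $\{H<c\}$. There is a Lipschitz function $g$, depending on $\tau_K$, such that $|g|\le\max|u|$, $g=u$ on $\{H<c-\eta\}$, and
\[
e^{h\beta_k}\cE_{\tau_k}(g)=D_c(u)\,e^{-E\beta_k}+o(e^{-E\beta_K})\qquad\text{for all }k .
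\]
\end{lemma}

A \emph{state} is a pair $v=(\mathbf i,\sigma)\in\{1,\dots,N\}^K\times S_K$. It places particle $a$ in the well $B_{i_a}$ at temperature $\tau_{\sigma(a)}$. Define
\[
\pi_v=\bigotimes_a\nu_{i_a}^{\tau_{\sigma(a)}},\qquad f_v=\pi_v(f),\qquad
w_v=\frac1{K!}\prod_aZ_{i_a}^{\tau_{\sigma(a)}},\qquad \ell_v=\sum_a\beta_{\sigma(a)}h_{i_a}.
\]
Then $w_v\sim e^{-\ell_v}\prod_a\omega_{i_a}/K!$. We call $v$ a \emph{ground state} if $\ell_v=0$, and \emph{excited} otherwise. For excited states, $\delta\beta_K\le\ell_v\le C\beta_1$.

Let $F$ be the restriction of $v\mapsto f_v$ to the ground states. We equip these with the probability $p$ that is the product of $\omega^{\otimes K}$ and the uniform law on $S_K$. Let $\bar F$ be the $p$-mean of $F$, and put $y_v=f_v-\bar F$. For excited $v$, set $\phi_v=1$ if $\star=\PI$ and $\phi_v=\ell_v$ if $\star=\LSI$. For ground states, set $\phi_v=0$. The contribution of the excited states is
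\[
X_\star=\sum_vw_v\phi_vy_v^2 .
\]

The next two lemmas are proved in Sections \ref{s:swap} and \ref{s:harm}.

\begin{lemma}[Swapping]\label{l:swap}
Suppose that in state $v$ the particles $a,b$ have temperatures $\tau\le\tau'$, respectively. Let $v'$ be obtained by exchanging these temperatures.
\begin{enumerate}
\item[(a)] $\min(w_v,w_{v'})(f_v-f_{v'})^2\le C\Phi_n(\tau'/\tau)\,\cE(f)$.
\item[(b)] If $h_{i_a}>h_{i_b}$, then $w_v(f_v-f_{v'})^2\le C\cE(f)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Harmonic approximation]\label{l:harm}
If the global minimum is unique, then
\[
\Theta_p^\star(F)\le\bigl((1+\eps)C_\star^Q+C_\eps\bigr)\cE(f)[B_1],\qquad C_\star^Q\le(1+\eps)C_\star+C_\eps .
\]
\end{lemma}

We also need a variant of Rothaus' lemma \cite{Rot}.

\begin{lemma}\label{l:ent}
On any probability space, if $\|g\|_\infty\le M\|g\|_2$, then
\[
\ent\bigl((g+q)^2\bigr)\le(1+\eps)\bigl(\ent(g^2)+\ent(q^2)\bigr)+C_{\eps,M}\|q\|_2^2 .
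\]
\end{lemma}
\begin{proof}
Let $\Psi_\varrho(t)=t^2\log(t^2/\varrho^2)-t^2+\varrho^2\ge0$, so that $\ent(g^2)=\inf_{\varrho>0}\int\Psi_\varrho(g)$. The function $\sqrt{\Psi_1}$ is locally Lipschitz, and $\Psi_1(t+s)\sim s^2\log s^2$ as $|s|\to\infty$, uniformly in $|t|\le M$. Hence, for $|t|\le M$ and all $s$,
\[
\Psi_1(t+s)\le(1+\eps)\bigl(\Psi_1(t)+s^2\log_+s^2\bigr)+C_{\eps,M}s^2 .
\]
Apply this to $t=g/\varrho$ and $s=q/\varrho$ with $\varrho=\max(\|g\|_2,\|q\|_2)$, and integrate. We have $\int q^2\log_+(q^2/\varrho^2)\le\ent(q^2)+\|q\|_2^2$. Also, $\int\Psi_\varrho(g)$ equals $\ent(g^2)$ if $\varrho=\|g\|_2$, and is at most $C_M\|q\|_2^2$ otherwise.
\end{proof}

In particular, on a fixed finite probability space with positive weights,
\begin{equation}\label{finite}
\Theta^\star(g+q)\le(1+\eps)\Theta^\star(g)+C_\eps\max q^2,\qquad \Theta^\star(g)\le C\var(g).
\end{equation}

\begin{proposition}[Reduction to states]\label{p:red}
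Under the hypotheses of the respective theorem,
\[
\Theta_\mu^\star(f)\le(1+\eps)\bigl(\Theta_p^\star(F)+X_\star\bigr)+o(1)\bigl(T_\star\cE(f)+\var_p(F)\bigr).
\]
\end{proposition}
\begin{proof}
Let $\hat\mu$ be the law of $(x,\sigma)$ when $\sigma$ is uniform and $x$ has law $\pi^\sigma$. For a function $q(x,\sigma)$, define $q_v$ and $\cE(q)$ by using $q(\cdot,\sigma)$ together with $\pi^\sigma$. Apply Lemma \ref{l:local}(b) to one variable after another. By Jensen's inequality, averaging in one variable does not increase the energy in the others. This gives
\begin{equation}\label{T1}
\hat\mu(q^2)\le(1+o(1))\sum_vw_vq_v^2+C\cE(q).
\end{equation}
Taking $q=f-\bar F$ proves the claim for $\star=\PI$.

For the entropy, note that $\ent_{\hat\mu}(q^2)$ exceeds the average of $\ent_{\pi^\sigma}(q^2)$ by at most $\log(K!)\,\hat\mu(q^2)$. Bound $\ent_{\pi^\sigma}$ by the sum of the one-variable entropies. Apply Lemma \ref{l:local}(c) to each of them, and then Lemma \ref{l:local}(b) to the remaining variables. With \eqref{T1}, we obtain
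\begin{equation}\label{T2}
\ent_{\hat\mu}(q^2)\le\sum_vw_v\bigl((1+o(1))\ell_v+C\bigr)q_v^2+C\beta_1\cE(q).
\end{equation}

Choose a smooth partition of unity $(\chi_j)_{j\in\cG}$ with bounded gradients, such that each $\chi_j$ is constant on every well and equals $1$ on $B_j$. Put
\[
\tilde F(x,\sigma)=\sum_{\mathbf i\in\cG^K}F(\mathbf i,\sigma)\prod_a\chi_{i_a}(x_a),\qquad q=f-\tilde F .
\]
If the global minimum is unique, then $\cE(\tilde F)=0$. Otherwise $\cE(\tilde F)\le Ce^{-\delta\beta_K}\var_p(F)$ and $\beta_1=e^{o(\beta_K)}$. In both cases, \eqref{size} gives
\[
\beta_1\cE(q)\le o(1)\bigl(T_\LSI\cE(f)+\var_p(F)\bigr).
\]
We have $q_v=0$ on ground states and $(q_v-y_v)^2\le C\var_p(F)$ on excited states. On the latter, $\ell_v\to\infty$ and $w_v\ell_v\to0$. So by \eqref{T1} and \eqref{T2}, for any fixed $A$,
\[
\ent_{\hat\mu}(q^2)+A\hat\mu(q^2)\le(1+\eps)X_\LSI+o(1)\bigl(T_\LSI\cE(f)+\var_p(F)\bigr).
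\]
Next let $\varrho^2=\E_pF^2$. Then $|\tilde F|\le C\varrho$ and $\Psi_\varrho(\tilde F)\le C(|\tilde F|-\varrho)^2\le C\var_p(F)$. On the products of ground wells, which have total mass $1-o(1)$, the function $\tilde F$ equals $F$. Hence
\[
\ent_{\hat\mu}(\tilde F^2)\le\int\Psi_\varrho(\tilde F)\,d\hat\mu\le(1+o(1))\ent_p(F^2)+o(1)\var_p(F).
\]
Apply Lemma \ref{l:ent} to $f=\tilde F+q$ and rename $\eps$.
\end{proof}

The following estimate is the core of the proof.

\begin{proposition}[Excited states]\label{p:exc}
Under the hypotheses of the respective theorem,
\[
X_\star\le T_\star\,\cE(f)[U_+]+o(1)\bigl(T_\star\cE(f)+\var_p(F)\bigr).
\]
\end{proposition}
\begin{proof}
Write $X=X_\star$ and $T=T_\star$. Call a quantity \emph{negligible} if it is at most $o(1)(X+T\cE(f)+\var_p(F))$. By \eqref{size}, $\phi_v\cE(f)$ is negligible. Moreover,
\begin{equation}\label{down}
w_v\phi_vy_{v'}^2\quad\text{is negligible whenever}\quad\Delta:=\ell_v-\ell_{v'}\to\infty .
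\end{equation}
Indeed, $w_v\le Ce^{-\Delta}w_{v'}$ and $\phi_v\le(1+\Delta)(1+\phi_{v'})$, while $w_{v'}(1+\phi_{v'})y_{v'}^2\le C(X+\var_p(F))$.

\smallskip\noindent\emph{Step 1: sorting.}
Call a state \emph{sorted} if every particle with a hot temperature is in a well at least as high as that of every particle without one. If $v$ is not sorted, exchange the temperatures of an offending pair to get $v'$. Then $\ell_v-\ell_{v'}\to\infty$. By Lemma \ref{l:swap}(b) and \eqref{down}, $w_v\phi_vy_v^2$ is negligible.

Group the sorted excited states into \emph{classes}, the orbits under permutations of the hot temperatures. Within a class $\Gamma$, the numbers $\ell_v$ differ by $O(1)$. So $w_v\asymp w_{v'}$ and $\phi_v\sim\phi_{v'}$, and Lemma \ref{l:swap}(a) gives
\begin{equation}\label{class}
w_v(y_v-y_{v'})^2\le C\cE(f)\qquad(v,v'\in\Gamma).
\end{equation}
Let $A$ be the set of particles that have a hot temperature and a well of positive height. It depends only on $\Gamma$, and it is nonempty because the states are sorted and excited. Give $\Gamma$ the probability $\mathbb P(v)\propto e^{-\ell_v}$, and define
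\[
R_v=\sum_{a\in A}\kappa_{h_{i_a}}e^{-E\beta_{\sigma(a)}},\qquad R_\Gamma=\E R_v .
\]
Since $\mathbb P(v)\ge\delta$, we have $R_v\le CR_\Gamma$.

\smallskip\noindent\emph{Step 2: the escape rate of a class.}
We claim that
\begin{equation}\label{key}
\phi_v\le(1+o(1))\,T R_\Gamma\qquad(v\in\Gamma).
\end{equation}
For every positive height $h$, we have, in the two respective cases,
\begin{equation}\label{kappa}
\kappa_hT_\PI\ge\frac{\Lambda(h)}{\Lambda(h+E)},\qquad \kappa_hT_\LSI\ge\frac{h\sum_k\beta_k}{\Lambda(E)} .
\end{equation}
This follows from the definition of $T_\star$ if $\theta_h>0$, and from \eqref{size} if $\theta_h=0$.

Let $\star=\PI$. Choose $a\in A$ with the smallest value of $\kappa_{h_{i_a}}$, and put $h=h_{i_a}$ and $z_k=e^{-h\beta_k}$. For $k\in J$, let $\mathcal A_k$ be the event that a particle of $A$ carries temperature $k$. If $\mathcal A_k$ fails, then $k$ is carried by a particle at height zero. Exchanging its temperature with $l=\sigma(a)$ produces a state in $\mathcal A_k$ and multiplies the probability by $z_k/z_l$. For fixed $l$ this map is injective, so
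\[
z_k\,\mathbb P(\mathcal A_k^c,\ \sigma(a)=l)\le z_l\,\mathbb P(\mathcal A_k).
\]
Summing over $l\in J\setminus\{k\}$ gives $\mathbb P(\mathcal A_k)\ge z_k/\sum_{l\in J}z_l$. Therefore
\[
R_\Gamma\ge\kappa_h\sum_{k\in J}\mathbb P(\mathcal A_k)e^{-E\beta_k}\ge(1-o(1))\,\kappa_h\frac{\Lambda(h+E)}{\Lambda(h)},
\]
and \eqref{key} follows from \eqref{kappa}.

Let $\star=\LSI$. Let $\mathsf h_k$ be the height of the well of the particle carrying temperature $k$. The average $\bar h=|J|^{-1}\sum_{k\in J}\mathsf h_k$ is constant on $\Gamma$. Take $k<l$ in $J$. Of two states differing by the exchange of $k$ and $l$, the one with $\mathsf h_k\le\mathsf h_l$ is at least as likely as the other. Thus $\E\mathsf h_k$ is nondecreasing in $k\in J$, as is $e^{-E\beta_k}$. By \eqref{kappa} and Chebyshev's sum inequality,
\[
TR_\Gamma\ge\frac{\sum_k\beta_k}{\Lambda(E)}\sum_{k\in J}e^{-E\beta_k}\,\E\mathsf h_k\ge(1-o(1))\,\bar h\sum_k\beta_k .
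\]
On the other hand, $\mathsf h_k\le\bar h$ for $k\notin J$ because $v$ is sorted, and $\beta_k\sim\beta_K$ for $k\in J$. Hence $\ell_v\le(1+o(1))\bar h\sum_k\beta_k$. This proves \eqref{key}.

\smallskip\noindent\emph{Step 3: descent.}
We have $\sum_\Gamma w_v\phi_v\sim\sum_\Gamma w_v\phi_vR_v/R_\Gamma$. By \eqref{class}, we may replace all $y_v$ in the class by one of them and back again. Up to negligible terms, this gives
\[
\sum_{v\in\Gamma}w_v\phi_vy_v^2\le(1+\eps)\sum_{v\in\Gamma}w_v\frac{\phi_v}{R_\Gamma}\sum_{a\in A}\kappa_{h_{i_a}}e^{-E\beta_{\sigma(a)}}y_v^2 .
\]
Let $v^a$ be $v$ with $i_a$ replaced by $1$, and use $y_v^2\le(1+\eps)(f_v-f_{v^a})^2+C_\eps y_{v^a}^2$. The terms with $y_{v^a}$ are negligible, by $R_v\le CR_\Gamma$ and \eqref{down}. In the other terms use \eqref{key}. Summing over the classes, we find that up to negligible terms
\[
X\le(1+\eps)^3\,T\sum_v\ \sum_{a:\,\sigma(a)\in J,\ i_a\notin\cG}w_v\,\kappa_{h_{i_a}}e^{-E\beta_{\sigma(a)}}(f_v-f_{v^a})^2 .
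\]
Fix $\sigma$, $a$ and $(i_b)_{b\ne a}$. Apply \eqref{hardy+} to the function of $x_a$ obtained by averaging $f$ over the other particles in their wells. By Jensen's inequality, this bounds the sum over $i_a$, up to $o(1)\cE(f)$, by the part of \eqref{form} indexed by $(\sigma,a)$ and integrated over $x_a\in U_+$ and $x_b\in B_{i_b}$, $b\ne a$. These parts are disjoint. So the double sum is at most $\cE(f)[U_+]+o(1)\cE(f)$. Absorb the term $o(1)X$ and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:PI} and \ref{thm:LSI}]
\emph{Lower bounds.} Take $g$ from Lemma \ref{l:test}, and abbreviate $\nu_k=\nu^{\tau_k}$. The symmetric functions $f=\sum_ag(x_a)$ and $f=\prod_ag(x_a)$ give
\begin{equation}\label{lower}
C_\PI^\sym\ge\frac{\sum_k\var_{\nu_k}(g)}{\sum_k\cE_{\tau_k}(g)},\qquad
C_\LSI^\sym\ge\frac{\sum_k\ent_{\nu_k}(g^2)/\nu_k(g^2)}{\sum_k\cE_{\tau_k}(g)/\nu_k(g^2)} .
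\end{equation}
Let $u$ make the relevant numerator in \eqref{theta} positive. For $h=0$, the law of $g$ under each $\nu_k$ converges to that of $u$ under $\omega$. So the quotients in \eqref{lower} are asymptotic to $K\Theta^\star_\omega(u)/(D_E(u)\Lambda(E))$.

For $h>0$, normalize $u(m_1)=0$ and put $S=\sum_{h_j=h}\omega_ju(m_j)^2$. By the definition of $E$, every minimum lower than $h$ lies in the component of $\{H<h+E\}$ containing $m_1$. Every component of $\{H<h+\eta\}$ contains a minimum of height at most $h$. It follows that
\[
\{g\ne0\}\subset\bigcup_{h_j=h}B_j\cup\{H\ge h+\eta\}.
\]
Hence $\nu_k(g\ne0)\le Ce^{-h\beta_k}$ and $\var_{\nu_k}(g)\sim\nu_k(g^2)\sim Se^{-h\beta_k}$. By Jensen's inequality,
\[
\ent_{\nu_k}(g^2)/\nu_k(g^2)\ge-\log\nu_k(g\ne0)\ge h\beta_k-C .
\]
So the two quotients are at least $(1-o(1))S/D_{h+E}(u)$ times $\Lambda(h)/\Lambda(h+E)$ and $h\sum_k\beta_k/\Lambda(E)$, respectively. Optimizing over $u$ and $h$ gives
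\[
C_\star\ge C_\star^\sym\ge(1-o(1))T_\star .
\]
In particular $C_\star\to\infty$. If the global minimum is unique, Lemma \ref{l:harm} now gives $C_\star\ge(1-o(1))C_\star^Q$.

\smallskip
\emph{Upper bounds.} Propositions \ref{p:red} and \ref{p:exc} give
\begin{equation}\label{upper}
\Theta_\mu^\star(f)\le(1+\eps)\bigl(\Theta_p^\star(F)+T_\star\cE(f)[U_+]\bigr)+o(1)\bigl(T_\star\cE(f)+\var_p(F)\bigr).
\end{equation}
Suppose that the global minimum is unique. If $f$ is symmetric, then $F$ is constant, and so $C_\star^\sym\le(1+o(1))T_\star$. For general $f$, insert Lemma \ref{l:harm}. Since $B_1\subset U_-$ and $C_\PI^Q\le C_\LSI^Q$,
\[
\Theta_\mu^\star(f)\le(1+\eps)^2\bigl(C_\star^Q\,\cE(f)[U_-]+T_\star\,\cE(f)[U_+]\bigr)+o(T_\star+C_\star^Q)\,\cE(f).
\]
This proves part (i) of both theorems.

Suppose that there are several global minima. In both theorems, $\Phi_n(r)=o(e^{E\beta_K})$. Let $F_0(\mathbf i)=F(\mathbf i,\mathrm{id})$. Exchanges of neighbouring temperatures generate $S_K$, so Lemma \ref{l:swap}(a) gives
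\begin{equation}\label{labels}
\bigl(F(\mathbf i,\sigma)-F_0(\mathbf i)\bigr)^2\le C\Phi_n(r)\cE(f)=o(e^{E\beta_K})\cE(f).
\end{equation}
Let $V_a$ be the functional $\Theta_\omega^\star$ applied to $F_0$ in the variable $i_a$, averaged over the other variables. By tensorization, $\Theta_p^\star(F_0)\le\sum_aV_a$.

For $\sigma(a)\in J$, apply \eqref{hardy0} to the averages of $f$ over the other particles in ground wells, as in Step 3 above. Then replace $F(\cdot,\sigma)$ by $F_0$, using \eqref{finite} and \eqref{labels}. Averaging over $\sigma$ and summing over $a$ yields
\[
\frac1K\sum_{k\in J}e^{-E\beta_k}\sum_aV_a\le(1+\eps)\,\theta_0^\star\,\cE(f)[U_-]+o(1)\cE(f).
\]
A second use of \eqref{finite} and \eqref{labels} gives
\[
\Theta_p^\star(F)\le(1+\eps)^3\,T_\star\,\cE(f)[U_-]+o(T_\star)\cE(f).
\]
In particular $\var_p(F)\le CT_\PI\cE(f)$. Inserting these bounds into \eqref{upper} proves part (ii).
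\end{proof}

\subsection{Proof of Lemma \ref{l:local}}\label{s:local}
In the Morse chart, $\nu_j^\tau$ is comparable, uniformly in $\tau$, to a Gaussian of variance $\tau$ conditioned on a ball. Part (a) follows from the Bakry--\'Emery criterion on a convex set and the Holley--Stroock perturbation principle.

For (b), we use a vector field in place of the modified Lyapunov function of \cite[Section 3]{MS}. For a $C^1$ field $\xi$ and compactly supported $g$, expand $\tau\int|\nabla g-\beta g\xi|^2d\nu^\tau\ge0$ and integrate by parts. This gives
\begin{equation}\label{gs}
\int Vg^2\,d\nu^\tau\le\cE_\tau(g),\qquad V=\beta\,\xi\cdot(\nabla H-\xi)-\operatorname{div}\xi .
\end{equation}
Take $\xi=M\nabla H$, where $M$ is a smooth field of symmetric matrices with eigenvalues in $[\delta,1/2]$. We require that $M=I/2$ outside a compact set, and that $\operatorname{tr}(M\nabla^2H)<0$ at each critical point other than a minimum. The latter holds if $M$ is $1/2$ on the negative eigenspace of the Hessian and small on the positive one.

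Then $\xi\cdot(\nabla H-\xi)\ge\delta|\nabla H|^2/2$ everywhere, and $-\operatorname{div}\xi>0$ at those critical points. Near infinity, $V=\beta|\nabla H|^2/4-\Delta H/2$. By Assumption \ref{a:PI}, for small $\tau$ the function $V$ is bounded below by a positive constant outside the sets $B_j'=B_j\cap\{H<h_j+\eta/2\}$.

Apply \eqref{gs} to $\zeta g$, where $\zeta$ is a fixed cutoff that vanishes on $\bigcup B_j'$ and equals $1$ on $O=\R^n\setminus\bigcup B_j$. Using (a) and $\nu^\tau(B_j\setminus B_j')\le Ce^{-\delta\beta}Z_j^\tau$, we get
\begin{equation}\label{out}
\int_Og^2d\nu^\tau\le C\cE_\tau(g)+C\sum_j\int_{B_j\setminus B_j'}g^2d\nu^\tau\le C\cE_\tau(g)+Ce^{-\delta\beta}\sum_jZ_j^\tau\bar g_j^2 .
\end{equation}
Part (a) also gives $\int_{B_j}g^2d\nu^\tau\le Z_j^\tau\bar g_j^2+C\cE_\tau(g)$, and (b) follows.

For (c), we use Rosen's argument \cite{Ros}. The Euclidean log-Sobolev inequality \cite[Theorem 8.14]{LL} states that for every $s>0$,
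\[
\int\psi^2\log\frac{\psi^2}{\|\psi\|_2^2}\,dx\le s\int|\nabla\psi|^2dx-n\Bigl(1+\frac12\log(\pi s)\Bigr)\|\psi\|_2^2 .
\]
Take $\psi=g\sqrt{\nu^\tau}$ and $s=A\tau$, with $A$ a large constant. Since $Z^\tau\asymp\tau^{n/2}$,
\[
\ent_{\nu^\tau}(g^2)\le A\cE_\tau(g)+\int(Y+C)g^2d\nu^\tau,\qquad Y=\beta\Bigl(H-\frac A4|\nabla H|^2\Bigr)+\frac A2\Delta H .
\]
On $B_j$ we have $H-h_j\le C|\nabla H|^2$. So $Y\le\beta h_j+C$ there if $A$ is large.

Near infinity, Assumption \ref{a:LSI} gives $\Delta H\le|\nabla H|^2$ and $|x|^2\le C|\nabla H|^2$. The lower bound on the Hessian gives $H(x)\le H(0)+x\cdot\nabla H(x)+C|x|^2\le C|\nabla H(x)|^2$. So $Y\le0$ near infinity if $A$ is large, and $Y\le C\beta$ everywhere. Part (c) now follows from (a), \eqref{out} and $\sum_jZ_j^\tau\bar g_j^2\le\nu^\tau(g^2)$.\qed

\subsection{Proof of Lemmas \ref{l:mean} and \ref{l:test}}\label{s:saddle}
Fix a height $h\ge0$ and let $c=h+E$. Near a point of $\{H=c\}$, the set $\{H<c\}$ is empty if the point is a minimum, has two pieces if it is a saddle, and is connected otherwise. So $\{H\le c\}$ consists of the isolated minima of height $c$ and the closures of the finitely many components $W$ of $\{H<c\}$. Two such closures can meet only at saddles.

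A minimum of height $h$ lies in the same component of $\{H\le c\}$ as $m_1$. Thus $D_c(u)=0$ forces $u$ to take the same value at both points. Together with \eqref{finite}, this shows that the suprema in \eqref{theta} are finite.

At each saddle $s$ of height $c$, take a Morse chart whose differential at $s$ is an isometry. In it,
\[
H=c-\frac\lambda2y_1^2+\frac12\sum_{l\ge2}\lambda_ly_l^2,\qquad\lambda=|\lambda^-(s)| .
\]
Write $y=(y_1,y')$ and let $\Sigma_s=\{|y_1|<d,\ |y'|<Ld\}$. Here $L$ is so large that $H\ge c+d^2$ on the lateral boundary of $\Sigma_s$. The number $d$ is so small that these boxes have disjoint closures and lie in $\{|H-c|<\eta\}$. The computations at the saddle below are the classical ones, see \cite{BEGK}.

\begin{proof}[Proof of Lemma \ref{l:mean}]
Let $\alpha_1,\alpha_2$ be probability densities bounded by $C\beta^{n/2}$ and supported in a fixed compact subset of one component $W$. The Poincar\'e inequality for Lebesgue measure on a smooth connected domain compactly contained in $W$ gives
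\begin{equation}\label{same}
\bigl(\alpha_1(g)-\alpha_2(g)\bigr)^2\le Ce^{(c-\delta)\beta}\cE_\tau(g).
\end{equation}
This applies to the measures $\nu_j^\tau$ with $m_j\in W$. Let $\delta_0$ be half of a value of $\delta$ that works for all these measures and all $h$.

Choose one minimum $m_j$ in each $W$, and let $u=\bar g_j$ on $W$. By \eqref{same},
\begin{equation}\label{ug}
(\bar g_j-u(m_j))^2\le Ce^{(c-2\delta_0)\beta}\cE_\tau(g)\qquad\text{whenever }h_j<c .
\end{equation}
Choose $L'\in(0,L)$ such that the two sets $\{d/2\le\pm y_1\le d,\ |y'|\le L'd\}$ lie in $\{H<c\}$. Let $g_\pm$ be the averages of $g$ over them, with $y_1$ uniform and $y'$ of density proportional to $\exp(-\frac\beta2\sum_{l\ge2}\lambda_ly_l^2)$. The Cauchy--Schwarz inequality on lines parallel to the $y_1$-axis gives
\[
(g_+-g_-)^2\le(1+o(1))\frac{\sqrt{2\pi\tau/\lambda}}{\prod_{l\ge2}\sqrt{2\pi\tau/\lambda_l}}\int_{\Sigma_s}|\partial_1g|^2e^{-\beta(H-c)}dy .
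\]
If $d$ is small in terms of $\eps$, then by \eqref{laplace}
\[
\frac\lambda{2\pi}\,\omega(s)\,e^{-c\beta}(g_+-g_-)^2\le(1+\eps)\,\cE_\tau(g)[\Sigma_s].
\]
By \eqref{same}, we may replace $g_\pm$ by the values of $u$ on the two sides. Summing over $s$ and letting $\eps\to0$, we get
\begin{equation}\label{Dc}
e^{-c\beta}D_c(u)\le\cE_\tau(g)[\{|H-c|<\eta\}]+o(1)\cE_\tau(g).
\end{equation}

For $h=0$, the bounds \eqref{finite}, \eqref{ug}, \eqref{Dc} and the definition of $\theta_0^\star$ give \eqref{hardy0}. For $h>0$ with $\theta_h>0$, they bound in the same way the terms of \eqref{hardy+} with $h_j=h$ by the right side of \eqref{Dc}. If $\theta_h=0$, then $u(m_j)=u(m_1)$ whenever $h_j=h$, and these terms are $o(1)\cE_\tau(g)$ by \eqref{ug}. The sets $\{|H-h-E|<\eta\}$ with $h>0$ are disjoint subsets of $U_+$. Summing over $h$ proves \eqref{hardy+}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:test}]
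The compact sets $\overline W\setminus\bigcup\Sigma_s$ and the minima of height $c$ are pairwise disjoint. Hence, for small $\eta'\in(0,d^2)$, the function $u$ extends to a locally constant function $g_0$ on $\{H\le c+\eta'\}\setminus\bigcup\Sigma_s$, with value $0$ near those minima.

This set meets $\partial\Sigma_s$ in two discs, lying in the faces $y_1=\pm d$. On them $g_0$ takes the values $u_\pm$ of $u$ on the two sides of $s$. Inside $\Sigma_s$, put
\[
g_0=u_-+(u_+-u_-)\frac{\int_{-d}^{y_1}e^{-\lambda\beta_Kt^2/2}dt}{\int_{-d}^de^{-\lambda\beta_Kt^2/2}dt}.
\]
Let $g=\chi(H)g_0$, where $\chi$ is a cutoff equal to $1$ below $c+\eta'/2$ and to $0$ above $c+\eta'$.

If $k\in J$, then $\beta_k\sim\beta_K$. The cutoff contributes $o(e^{-c\beta_k})$ to $\cE_{\tau_k}(g)$. By Laplace's method, the box $\Sigma_s$ contributes
\[
(1+o(1))\,[u]_s^2\,\frac{\lambda}{2\pi}\,\frac{(2\pi\tau_k)^{n/2}}{Z^{\tau_k}\sqrt{|\det\nabla^2H(s)|}}\,e^{-c\beta_k}.
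\]
By \eqref{laplace}, this is the claim.

If $k\notin J$, then $\Delta=\beta_k-\beta_K\to\infty$. Since $\nabla g=0$ on $\{H<c-\eta\}$, the bound \eqref{ratio} gives
\[
\cE_{\tau_k}(g)\le C(1+\Delta)^{n/2}e^{-(c-\eta)\Delta}\cE_{\tau_K}(g)=o(e^{-h\Delta-c\beta_K})=o(e^{-h\beta_k-E\beta_K}).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{l:swap}}\label{s:swap}
Let $\varrho=\tau'/\tau$. We first show that
\begin{equation}\label{cool}
\bigl(\nu_j^\tau(g)-\nu_j^{\tau'}(g)\bigr)^2\le C\Phi_n(\varrho)\,\tau'\,\nu_j^{\tau'}(|\nabla g|^2).
\end{equation}
For truncated Gaussians this estimate is due to \cite[Section 3.4]{MSTW}. We include a proof for our wells.

In the Morse chart, let $\gamma^\tau$ be the Gaussian of variance $\tau$ conditioned on the ball $B_j$. It is comparable to $\nu_j^\tau$, and $\gamma^\tau\le C\varrho^{n/2}\gamma^{\tau'}$. By Lemma \ref{l:local}(a),
\[
\bigl(\nu_j^\tau(g)-\gamma^\tau(g)\bigr)^2\le C\tau\gamma^\tau(|\nabla g|^2)\le C\varrho^{n/2-1}\tau'\gamma^{\tau'}(|\nabla g|^2),
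\]
and likewise at $\tau'$. As $\varrho^{n/2-1}\le\Phi_n(\varrho)$, it suffices to prove \eqref{cool} for $\gamma^\tau$ and $\gamma^{\tau'}$.

Let $P_\tau$ be the distribution function of $|y|$ under $\gamma^\tau$, and let $G(t)$ be the mean of $g$ over the sphere of radius $t$. Then
\[
\gamma^{\tau'}(g)-\gamma^\tau(g)=\int G'\,(P_\tau-P_{\tau'})\,dt,\qquad 0\le P_\tau-P_{\tau'}\le\min(P_\tau,1-P_{\tau'}).
\]
By the Cauchy--Schwarz inequality, the square of this difference is at most $\gamma^{\tau'}(|\nabla g|^2)$ times
\[
\int\frac{(P_\tau-P_{\tau'})^2}{P_{\tau'}'}\,dt\le C\tau'\Bigl(\int_0^1\min(1,\varrho^nt^{2n})\,t^{1-n}dt+\int_1^\infty t^{n-3}e^{-t^2/2}dt\Bigr)\le C\tau'\Phi_n(\varrho).
\]
This proves \eqref{cool}.

Now pass from $v$ to $v'$ by first cooling particle $b$ and then heating particle $a$. By \eqref{cool} and Jensen's inequality,
\[
(f_v-f_{v'})^2\le C\Phi_n(\varrho)\,\tau'\bigl(\pi_v(|\nabla_bf|^2)+\pi_{v'}(|\nabla_af|^2)\bigr),
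\]
which gives (a). In case (b), we have $H(x_a)-H(x_b)\ge\eta$ on the product of the wells. By \eqref{ratio}, $w_v\pi_v\le e^{-\eta(\varrho-1)}w_{v'}\pi_{v'}$ as measures. Therefore
\[
w_v(f_v-f_{v'})^2\le C\Phi_n(\varrho)\,\varrho\,e^{-\eta(\varrho-1)}\cE(f)\le C\cE(f).
\]
This completes the proof.\qed

\subsection{Proof of Lemma \ref{l:harm} and Proposition \ref{p:Q}}\label{s:harm}
Assume $m_1=0$. The energy $Q$ has the single well $\{Q<\eta\}$. Lemmas \ref{l:local}(a) and \ref{l:swap}(a) apply to it, and its ground values $F$ form a function on $S_K$.

For this energy, put $q=f-F(\sigma)$. The Gaussian Poincar\'e and log-Sobolev inequalities give $\hat\mu(q^2)+\ent_{\hat\mu}(q^2)\le C\cE(f)$, because the product of the wells has probability at least $1/2$. By Lemma \ref{l:ent},
\begin{equation}\label{Qred}
\Theta_\mu^\star(f)\le(1+\eps)\Theta_p^\star(F)+C_\eps\cE(f)\qquad\text{for the energy }Q .
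\end{equation}

\begin{proof}[Proof of Lemma \ref{l:harm}]
Let $(H',H'')$ be either $(H,Q)$ or $(Q,H)$, and mark the associated objects with primes. We prove
\begin{equation}\label{trans}
\Theta_p^\star(F')\le\bigl((1+\eps)C_\star''+C_\eps\bigr)\cE'(f)[B_1'].
\end{equation}
The first choice is the first claim of the lemma. The second choice, with \eqref{Qred}, gives the second claim.

By the Morse lemma, there is a local $C^1$ diffeomorphism $\psi$ with $\psi(0)=0$, $D\psi(0)=I$ and $H'\circ\psi=H''$. Fix $t\in(0,\eta)$ such that $|D\psi-I|\le\eps$ on $\{H''<t\}$. Let $\chi$ be a cutoff supported in this set and equal to $1$ on $\{H''\le t/2\}$. Let $\langle g\rangle$ be the Lebesgue average of $g$ over $\{H'<t/4\}$, and define
\[
\mathcal Tg=\chi\cdot(g\circ\psi)+(1-\chi)\langle g\rangle .
\]
This operator is independent of the temperature and fixes constants.

Fix a small temperature, and let $\nu_1'$ be $\nu'$ conditioned on $B_1'$. The two partition functions are asymptotically equal. So $\psi$ maps the restriction of $\nu''$ to $\{H''<t\}$ to a measure bounded by $(1+C\eps)\nu_1'$. Also $\langle g\rangle^2\le C_\eps e^{t\beta/4}\nu_1'(g^2)$, whereas $\nu''(\chi\ne1)\le C_\eps e^{-t\beta/3}$. It follows that
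\begin{equation}\label{Tbounds}
\nu''\bigl((\mathcal Tg)^2\bigr)\le(1+C\eps)\,\nu_1'(g^2),\qquad \nu''\bigl(|\nabla\mathcal Tg|^2\bigr)\le(1+C\eps)\,\nu_1'(|\nabla g|^2).
\end{equation}
For the second bound, we may assume $\nu_1'(g)=0$. The extra term $(g\circ\psi-\langle g\rangle)\nabla\chi$ then has squared norm at most $C_\eps\nu_1'(g^2)\le C_\eps\tau\nu_1'(|\nabla g|^2)$.

Let $\tilde f=\mathcal T^{\otimes K}f$. A derivative in one variable commutes with $\mathcal T$ in the others. So \eqref{Tbounds} and the tensorized form of Lemma \ref{l:local}(a) give
\[
\cE''(\tilde f)\le(1+C\eps)\,\cE'(f)[B_1'],\qquad \|\tilde f-F'(\sigma)\|^2_{L^2(\pi''^\sigma)}\le C\cE'(f)[B_1'].
\]
The last norm bounds the distance from $\pi''^\sigma(\tilde f)$ to $F'(\sigma)$, and the distance from $\pi''^\sigma(\tilde f^2)^{1/2}$ to $|F'(\sigma)|$. By Jensen's inequality, the variance of $\sigma\mapsto\pi''^\sigma(\tilde f)$ is at most $\var_{\mu''}(\tilde f)$, and the entropy of $\sigma\mapsto\pi''^\sigma(\tilde f^2)$ is at most $\ent_{\mu''}(\tilde f^2)$. Thus \eqref{finite} gives
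\[
\Theta_p^\star(F')\le(1+\eps)\,C_\star''\,\cE''(\tilde f)+C_\eps\cE'(f)[B_1'].
\]
This is \eqref{trans} after renaming $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:Q}]
A dilation of space multiplies all temperatures by a common factor and preserves $C_\star^Q$. So we may take $\tau_K$ small. Lemma \ref{l:swap}(a), applied to neighbouring temperatures, gives $\var_p(F)\le C\Phi_n(r)\cE(f)$. The upper bounds follow from \eqref{finite} and \eqref{Qred}.

It remains to bound $C_\PI^Q$ from below. A linear function of $x_1$ gives $C_\PI^Q\ge\delta$. This settles the case $n=1$ and the case of bounded $r$. Let $r=\tau_{k+1}/\tau_k$ be large, and put $t_a=Q(x_a)$. Under $\pi^\sigma$, the variables $t_a/\tau_{\sigma(a)}$ are independent with law Gamma$(n/2)$. Also $|\nabla Q|^2\le CQ$.

For $n=2$, take $f=\log(1+t_1/\tau_k)/\log r$. Then $|\nabla f|^2\le C(\tau_k+t_1)^{-1}(\log r)^{-2}$, and hence
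\[
\cE(f)\le\frac{C\log(2+\tau_K/\tau_k)}{(\log r)^2}\le\frac C{\log r}.
\]
The mean $\pi^\sigma(f)$ is $O(1/\log r)$ if $\sigma(1)=k$, and at least $1-O(1/\log r)$ if $\sigma(1)=k+1$. So $\var_\mu(f)\ge\delta$, as required.

For $n\ge3$, let $\xi$ be the $k$-th smallest of $t_2,\dots,t_K$, and take
\[
f=\min\{1,\,(t_1-\xi)_+/\tau_k\}.
\]
Fix $\sigma$ and let $\zeta=\tau_k+\max\{t_a:\sigma(a)\le k\}$. All moments of $\zeta/\tau_k$ are bounded. If $\sigma(b)>k$, then
\begin{equation}\label{small}
\pi^\sigma(t_b\le\zeta\mid\zeta)\le C(\zeta/\tau_{\sigma(b)})^{n/2}.
\end{equation}
So with probability tending to one as $r\to\infty$, all such $t_b$ exceed $\zeta$. On this event, $f=0$ if $\sigma(1)\le k$, and $f=1$ if $\sigma(1)>k$. Hence $\var_\mu(f)\ge\delta$.

Where $\nabla f\ne0$, we have $\xi<t_1<\xi+\tau_k$. Then $\xi$ is the $k$-th smallest of all the $t_a$, so $t_1<\zeta$. Consequently,
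\[
|\nabla_af|^2\le C\zeta\tau_k^{-2}\,\mathbf 1_{\{t_a\le\zeta\}} .
\]
Moreover, at least $k+1$ of the $t_a$ are then at most $\zeta$, so $t_b\le\zeta$ for some $b$ with $\sigma(b)>k$. By \eqref{small}, the term $\tau_{\sigma(a)}\pi^\sigma(|\nabla_af|^2)$ is at most $Cr^{1-n/2}$ if $\sigma(a)>k$, and at most $Cr^{-n/2}$ otherwise. Thus $C_\PI^Q\ge\delta r^{(n-2)/2}$.
\end{proof}

\end{document}
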